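\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\hL}{\widehat{\mathcal L}^N}
\newcommand{\ph}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\bf ON CANCELLATIONS IN THE ISOMORPHISM THEOREM\\ FOR RANDOM INTERLACEMENTS}
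\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the high intensity regime, the rescaled fluctuations of the occupation times of random interlacements on $\Z^d$, $d\ge3$, converge in law to the Gaussian free field. Sznitman asked whether this convergence can be realized inside the isomorphism theorem, by a coupling under which the squares of the two free fields cancel. We prove that it can, in every dimension and in the whole regime. When $d\le5$, the coupling coming from the cable system does the job. When $d\ge6$ and the level is small, we show instead that both fluctuation fields become independent of the field that the isomorphism theorem identifies.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The isomorphism theorem of \cite{S12} ties the occupation times of random interlacements to the square of the Gaussian free field. Its scaling limit was studied in \cite{S13}. In dimension three it explains the Gaussian fluctuations of the occupation times, and it survives as an identity for Brownian interlacements; see \cite{DR} for an extension to gradient models. In higher dimensions the square of the free field fluctuates so strongly that it can hide the interlacements altogether. The theorem has since been refined on the cable system, see \cite{Lu}, \cite{S16}, \cite{DPR1}, and this has led to a precise understanding of the sign clusters of the free field, see \cite{DPR2}, \cite{CD1}, \cite{CD2}. The present article shows that the isomorphism theorem accounts for the Gaussian fluctuations in all dimensions.

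Here is the set-up. Let $L_x$, $x\in\Z^d$, be the occupation times of continuous time random interlacements at level $u=u_N>0$, and put $a=\sqrt{2u}$. Let $\ph,\psi$ be Gaussian free fields on $\Z^d$, $d\ge3$, whose covariance is the Green function $g$ of simple random walk. Fix $M\ge1$, and write $C_M=[-M,M]^d$ and $\Lambda=NC_M\cap\Z^d$. By \cite{S12} these fields can be coupled so that
\begin{equation}\label{iso}
\ph\text{ is independent of }L,\quad\text{and}\quad \tfrac12\ph_x^2+L_x=\tfrac12(\psi_x+a)^2\ \text{ for }x\in\Lambda .
\end{equation}
A \emph{test function} is a continuous function $V$ supported in $C_M$. With $f_V(x)=d^{-1/2}N^{-d/2-1}V(x/N)$, we set
\begin{equation}\label{def}
\langle\hL,V\rangle=\frac1a\sum_xf_V(x)(L_x-u),\qquad \langle\Phi^N,V\rangle=\sum_xf_V(x)\psi_x .
\end{equation}
Theorem 3.3 and Lemma 4.1 of \cite{S13} state that in the \emph{high intensity regime}
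\begin{equation}\label{high}
u_NN^{d-2}\to\infty ,
\end{equation}
both variables in \eqref{def} converge in law to the same centered Gaussian variable, namely the continuum free field tested against $V$. Under \eqref{iso} one has
\begin{equation}\label{cancel}
\frac12\sum_xV\Big(\frac xN\Big)(\ph_x^2-\psi_x^2)=\sqrt{2du_N}\,N^{\frac d2+1}\,\langle\Phi^N-\hL,V\rangle .
\end{equation}
The squares $\ph^2$ and $\psi^2$ are separately negligible on this scale only when $u_NN\to\infty$ ($d=3$), $u_NN^2/\log N\to\infty$ ($d=4$), or $u_NN^2\to\infty$ ($d\ge5$), see (4.14) of \cite{S13}. For $d\ge4$ this misses part of \eqref{high}. Remark 4.2 3) of \cite{S13} asks whether, in all of \eqref{high}, the coupling \eqref{iso} can be chosen so that the two squares cancel. We know of no later progress on this question.

Our main result, Theorem \ref{main}, answers it. For every $d\ge3$ and every sequence satisfying \eqref{high}, there are couplings \eqref{iso} such that
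\begin{equation}\label{goal}
\langle\hL,V\rangle-\langle\Phi^N,V\rangle\longrightarrow0\ \text{ in }L^2,\ \text{ for every test function }V .
\end{equation}
Thus the equality of the limit laws in \cite{S13} is upgraded to an asymptotic equality of the two fields, inside the isomorphism theorem.

Two mechanisms are at work, and the second one concerns the range
\begin{equation}\label{low}
d\ge6\quad\text{and}\quad u_N\le N^{-4}\exp\{(\log N)^{2/3}\}.
\end{equation}
Outside \eqref{low}, we show that the cable coupling of \cite{Lu}, \cite{S16} satisfies \eqref{goal}, see Corollary \ref{cablecor}. The identity in \eqref{iso} then holds on all of $\Z^d$, and for $d\le5$ we get a polynomial rate. Within \eqref{low}, we show in Theorem \ref{indep} that each of $\hL$ and $\Phi^N$ is asymptotically independent of the field appearing on the two sides of \eqref{iso}. This leaves enough freedom to make them equal.

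The reason for this independence is that a random walk path can hardly be detected once its occupation field is added to $\frac12\ph^2$. A second moment argument reduces this fact to the decay of connections in a long-range percolation model along the path. In dimension six this model has the marginal $\beta/r^2$ interaction of \cite{AN}, for which the critical constant is $1$. We bound the effective constant by $0.98$, and adapt the renormalization scheme of \cite{DGT} to the random geometry of the path.

The article is arranged as follows. Section 1 lists the known results that we use. Section 2 treats the cable coupling. Section 3 studies the percolation model, and Section 4 deduces the asymptotic independence. The main theorem is proved in Section 5. The letters $c,c'$ stand for positive constants that depend only on $d$ and $M$ and may vary from line to line. Numbered constants keep their value.

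\section{Some useful facts}

In this section we fix notation and recall results on random walk, on the absolute value of the free field, and on the cable system.

A path $\gamma$ is a finite or infinite nearest neighbor sequence with a holding time at each of its terms, and $\ell_\gamma$ is its occupation field. We write $P_x$ for the law of simple random walk from $x$ with independent exponential holding times of mean one, and $P_\alpha=\sum_x\alpha(x)P_x$. The measure $P_{x,y}$ gives weight $(2d)^{-n}$ to each sequence of $n\ge0$ steps from $x$ to $y$, with $n+1$ such holding times. Dynkin's isomorphism, see \cite{Sb}, states that
\begin{equation}\label{dynkin}
\int\E\big[F(\tfrac12\ph^2+\ell_\gamma)\big]\,P_{x,y}(d\gamma)=\E\big[\ph_x\ph_yF(\tfrac12\ph^2)\big].
\end{equation}
For $A$ finite and $z,w\in A$, let $e_A(z)$ be the probability that the walk from $z$ never returns to $A$, and $C^A_{zw}$ the probability that its first return is at $w$. Then $C^A$ is symmetric, and
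\begin{equation}\label{trace}
(g|_A)^{-1}=I-C^A,\qquad (g|_A)^{-1}1=e_A,\qquad C^{A'}_{zw}\le C^A_{zw}\le g(z,w)\ \text{ for }A\subseteq A'.
\end{equation}
We recall that $g(x,y)$ is comparable to $(1+|x-y|)^{2-d}$. In particular $\sum_{x\in\Lambda}g(y,x)\le cN^2$, and the time spent in $\Lambda$ by the walk, divided by $N^2$, has uniform exponential tails. On $\Lambda$, the field $L$ is the occupation field of a Poisson process with intensity $uP_{e_\Lambda}$. It has mean $u$ and covariance $a^2g$. So the two variables in \eqref{def} are centered, with the same variance, which is at most $c\|V\|_\infty^2$.

By \eqref{trace}, given $|\ph|=h$ on $A$, the signs of $\ph$ on $A$ form an Ising model with couplings $C^A_{zw}h_zh_w$, as observed in \cite{LW}. Put $\kappa^A_{zw}(s)=\E[\ph_z\ph_w\,|\,\frac12\ph^2=s\text{ on }A]$. By the Griffiths inequalities, $\kappa^A_{zw}$ is non-negative and non-decreasing in $s$. The FK representation and its domination by Bernoulli percolation, see \cite{Gr}, give
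\begin{equation}\label{fk}
\kappa^A_{zw}(\tfrac12h^2)\le h_zh_w\,Q^A_h[z\leftrightarrow w],
\end{equation}
where, under $Q^A_h$, the pairs $\{z,w\}\subseteq A$ are open independently with probabilities $1-\exp\{-2C^A_{zw}h_zh_w\}$. The Griffiths inequalities also show that the density $p_A$ of $\frac12\ph^2$ on $(0,\infty)^A$ satisfies, cf.~\cite{KR},
\begin{equation}\label{mtp}
\partial_{s_z}\partial_{s_w}\log p_A(s)\ge0\quad\text{for }z\ne w .
\end{equation}
Hence $|\ph|$ satisfies the FKG inequality, also after conditioning on some of its coordinates.

The maximal correlation of two Gaussian vectors is attained by linear functions, see Chapter 10 of \cite{Ja}. Since $g\ge\frac12I$ as an operator, functions $F$ of $\ph|_A$ and $F'$ of $\ph|_{A'}$ satisfy
\begin{equation}\label{geb}
|\cov(F,F')|\le2\Big(\sum_{z\in A,\,w\in A'}g(z,w)^2\Big)^{1/2}\|F\|_2\|F'\|_2 .
\end{equation}

Finally, $\ph$ and $L$ extend to continuous fields on the cable system of $\Z^d$, and the sign clusters of $\ph$ are bounded, see \cite{Lu}. Take $\ph$ and $L$ independent. Let $\mathcal C$ be the closure of the union of the sign clusters that meet $\{L>0\}$. By Theorem 2.4 of \cite{S16}, see also Theorem 1.1 of \cite{DPR1}, the formula
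\begin{equation}\label{signed}
\psi+a=\sqrt{\ph^2+2L}\ \text{ on }\mathcal C,\qquad \psi+a=\ph\ \text{ off }\mathcal C
\end{equation}
defines a free field $\psi$ on the cable system. We call this the \emph{cable coupling}. It satisfies \eqref{iso} on all of $\Z^d$.

Let $\theta(r)$ be the probability that the origin is joined in $\{\ph\ge0\}$, on the cable system, to a vertex at sup-distance $r$. By \cite{CD1} for $d\ge7$ and Theorem 1.1 of \cite{CD2} for $d\le6$,
\begin{equation}\label{arm}
\theta(r)\le c\,r^{1-d/2}\quad(d\le5),\qquad \theta(r)\le c\,r^{-2}\exp\{(\log r)^{3/5}\}\quad(d\ge6).
\end{equation}
Sharper bounds for $d=6$ are now available, see \cite{RSZ}, but we do not need them.

\section{The cable coupling}

In this section we prove \eqref{goal} outside the range \eqref{low}. We bound the covariance of $L$ and $\psi$ from below by exploring one cluster. The computation is close in spirit to the differential formulas of \cite{DPR2}.

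\begin{theorem}\label{cable}
Let $u\le1$, let $1\le r\le N$ be an integer, and let $\|V\|_\infty\le1$. Under the cable coupling,
\begin{equation}\label{cablebd}
\E\big[\langle\hL-\Phi^N,V\rangle^2\big]\le c\Big(\sqrt u+(uN^{d-2})^{-1/d}+\frac{r^2}{N^2}+\Big(\frac{\theta(r)}{\sqrt u}\Big)^{1/2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
By linearity we may assume $V\ge0$. The left member equals
\begin{equation}\label{l2}
2\sum_{x,y}f_V(x)f_V(y)\big(g(x,y)-a^{-1}\cov(L_x,\psi_y)\big).
\end{equation}
Fix $y\in\Lambda$ and let $\eta=(\psi_y+a)_-$. On $\{\eta>0\}$, let $K$ be the closure of the component of $y$ in $\{\psi+a<0\}$. Let $p(x)$ be the probability that the cable diffusion from $x$ hits $K$, and put $\xi_x=|\psi_x+a|1\{x\in K\}$.

By \eqref{signed}, $\eta>0$ exactly when $\ph_y<0$ and the closed sign cluster $K^0$ of $\ph$ at $y$ avoids the interlacement. In that case $K=K^0$ and $\eta=|\ph_y|$. Thus, for $k=1,2$,
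\begin{equation}\label{tilt}
\E[\eta^kF(K)]=\E\big[(\ph_y)_-^k\,e^{-u\capa(K^0)}F(K^0)\big].
\end{equation}
In particular $\E[(\ph_y)_-^k(1-e^{-u\capa(K^0)})]=\E[(\ph_y)_-^k-(\ph_y+a)_-^k]\le ca$. Since $t^qe^{-t}\le c(1-e^{-t})$ for $1\le q\le2$, this gives
\begin{equation}\label{capmom}
\E[\eta^k\capa(K)^q]\le c\,a\,u^{-q}.
\end{equation}

We first bound the covariance. The interlacement trajectories that avoid a compact set have mean occupation time at $x$ equal to $u$ times the square of the probability of avoiding that set from $x$. Hence $\E[L_x\eta]=u\E[\eta(1-p(x))^2]$. Now $\psi_y+a=\sqrt{\ph_y^2+2L_y}-2\eta$, and the square root is positively correlated with $L_x$ by the FKG inequality for Poisson processes. Therefore
\begin{equation}\label{cov1}
\cov(L_x,\psi_y)\ge a^2\,\E\big[\eta\,(2p(x)-p(x)^2)\big].
\end{equation}
By the strong Markov property of $\psi$, see Section 1 of \cite{S16}, conditionally on $K$ and $\psi|_K$ the field $\psi$ is Gaussian. Its mean at $x$ is $-\xi_x-ap(x)$, and its covariance is the Green function $g_{K^c}$ killed on $K$. Gaussian integration by parts gives $\E[\eta\psi_x]=-g(x,y)\PP[\psi_y<-a]$, so that
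\begin{equation}\label{ibp}
\E[\eta\xi_x]+a\,\E[\eta p(x)]=g(x,y)\,\PP[\psi_y<-a].
\end{equation}
As $2\PP[\psi_y<-a]\ge1-a$, we deduce from \eqref{cov1} and \eqref{ibp} that
\begin{equation}\label{three}
g(x,y)-a^{-1}\cov(L_x,\psi_y)\le a\,g(x,y)+a\,\E[\eta p(x)^2]+2\E[\eta\xi_x].
\end{equation}
By \eqref{l2}, it suffices to bound the sum of the right member over $x\in\Lambda$ by $N^2$ times the right member of \eqref{cablebd}. The first term contributes at most $caN^2$.

For the second term take $q=1+1/d$, so that $q(d-2)<d$. The function $p$ is the potential of a measure of mass $\capa(K)$. Jensen's inequality thus yields
\[
\sum_{x\in\Lambda}p(x)^2\le\sum_{x\in\Lambda}p(x)^q\le c\,\capa(K)^qN^{d-q(d-2)} .
\]
By \eqref{capmom}, the second term contributes at most $cN^2(uN^{d-2})^{-1/d}$.

For the third term let $\Psi=\sum_{x\in\Lambda}\psi_x$, $\xi=\sum_{x\in\Lambda}\xi_x$ and $v=g1_\Lambda\le cN^2$. Integrating by parts twice, we have $\E[\eta^2\Psi^2]\le\E[\eta^2]\var(\Psi)+v(y)^2$. The conditional mean of $\Psi$ is at most $-\xi$. Its conditional variance is $\var(\Psi)-\Delta$, where
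\[
\Delta=\sum_{x,x'\in\Lambda}(g-g_{K^c})(x,x')\le\|v\|_\infty\sum_{x\in\Lambda}p(x)\le\|v\|_\infty^2\capa(K).
\]
Together with \eqref{capmom} this shows that $\E[\eta^2\xi^2]\le\E[\eta^2\Delta]+v(y)^2\le cN^4/a$.

By \eqref{ibp}, the sites with $|x-y|_\infty<r$ contribute at most $cr^2$ to $\sum_x\E[\eta\xi_x]$. The other sites contribute only when $K$ reaches distance $r$ from $y$. By \eqref{tilt} this has probability at most $\theta(r)$, so their contribution is at most $cN^2(\theta(r)/a)^{1/2}$ by the Cauchy--Schwarz inequality. This proves \eqref{cablebd}.
\end{proof}

\begin{corollary}\label{cablecor}
Under \eqref{high}, the cable coupling satisfies \eqref{goal} along the integers $N$ for which \eqref{low} fails. When $d\le5$ and $uN^{d-2}\ge1$,
\begin{equation}\label{rate}
\E\big[\langle\hL-\Phi^N,V\rangle^2\big]\le c\|V\|_\infty^2\big((uN^{d-2})^{-2/(d+6)}+N^{-1/4}\big).
\end{equation}
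\end{corollary}

\begin{proof}
Assume $\|V\|_\infty\le1$. By \eqref{cancel} and $\cov(\ph_x^2,\ph_y^2)=2g(x,y)^2$, the left member of \eqref{rate} is at most $c/(uN)$ in every dimension. This settles the case $u\ge N^{-1/2}$. Otherwise we apply \eqref{cablebd} and \eqref{arm}, with $r=\lceil N(uN^{d-2})^{-1/(d+6)}\rceil$ when $d\le5$, and $r=\lceil N/\log N\rceil$ when $d\ge6$.
\end{proof}

\section{Percolation along a random walk path}

Throughout this section $d\ge6$. We introduce a long-range percolation model carried by a random walk path, and show in Proposition \ref{onearm} that its clusters are small.

Let $(X_t)_{t\in\Z}$ be a two-sided discrete time simple random walk, and $\tau_t$, $t\in\Z$, exponential variables of mean one. These are independent of each other and of $\ph$. We put $H_t=(\ph_{X_t}^2+2\tau_t)^{1/2}$. Given $X$, the variables $H_t$ have a common law with Gaussian tails.

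An integer $b\ge1$ will be chosen in Lemma \ref{far}. We cut time into the intervals $Q_i=[ib,(i+1)b)\cap\Z$, $i\in\Z$, and let $A_i=X(Q_i)$. The \emph{piece} $i$ consists of the vertices $v=(i,z)$, $z\in A_i$, with weights
\[
h_v=\Big(\ph_z^2+2\sum_{t\in Q_i,\,X_t=z}\tau_t\Big)^{1/2}.
\]
For distinct vertices $v=(i,z)$ and $v'=(j,w)$, we set $J_{vv'}=C^{A_i\cup A_j}_{zw}h_vh_{v'}$ if $z\ne w$, and $J_{vv'}=\infty$ if $z=w$. In the latter case we say that the pieces $i$ and $j$ \emph{overlap}. Given $(X,\ph,\tau)$, the edges $vv'$ are open independently with probabilities $1-e^{-2J_{vv'}}$. The model is stationary in $i$. Let $\pi(T)$ be the probability that piece $0$ is connected to a piece $i$ with $|i|>T$.

\begin{proposition}\label{onearm}
For a suitable $b=b(d)$, one has $\pi(T)\le c\exp\{-(\log T)^{4/5}\}$ for all $T\ge1$.
\end{proposition}

We begin with three observations. First, by \eqref{trace}, the finite couplings between two distinct pieces $i,j$ satisfy
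\begin{equation}\label{crude}
\sum J_{vv'}\le\sum_{s\in Q_i,\,t\in Q_j}g(X_s,X_t)H_sH_t .
\end{equation}
Second, given $X$, the open edges satisfy the FKG inequality. This follows from \eqref{mtp}, since the couplings increase with $|\ph|$ and $\tau$.

Third, for an interval $I$ of pieces, let $\cF_I$ be generated by the differences $X_t-X_s$, $s,t\in\bigcup_{i\in I}Q_i$. Suppose that $k\ge1$ of the steps between $s$ and $t$ are \emph{free}, that is, independent of $\cF_I$. From $\sup_x\PP[X_k=x]\le ck^{-d/2}$ we get
\begin{equation}\label{free}
\E[g(X_s,X_t)^q\,|\,\cF_I]\le ck^{-2q}\ \ (q=1,\tfrac54),\qquad \E[g(X_s,X_t)^2\,|\,\cF_I]\le ck^{-3}.
\end{equation}
When $d\ge7$, the bound for $q=1$ improves to $ck^{-5/2}$. Since $g(0,0)\ge1$, these estimates also bound the probability that $X_s=X_t$.

A long edge is of no use to a connection if one of its ends has no other open edge. We therefore introduce
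\[
t_v=1-\exp\Big\{-2\sum_{v'\ne v}J_{vv'}\Big\},\qquad \Gamma_{ij}=\sum2J_{vv'}\,t_v\,t_{v'},
\]
where the last sum is over the finite couplings between the pieces $i$ and $j$.

\begin{lemma}\label{far}
There is $b$ such that the following holds for all large $K$. If $I$ consists of $3K$ consecutive pieces, $i=\min I-k$ and $j=\max I+k'$ with $k,k'>K$, then
\begin{equation}\label{farbd}
\E[\Gamma_{ij}\,|\,\cF_I]\le0.98\,(k+k')^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
When $d\ge7$, take $b=1$ and use \eqref{crude} and the remark below \eqref{free}. From now on $d=6$ and $b\ge2$. In this proof the constants do not depend on $b$. For $v=(i,z)$, let $\Sigma_v$ be the sum of $J_{vv'}$ over the other vertices $v'$ of piece $i$. Put $t_v^0=1-e^{-2\Sigma_v}$ and $e_v=e_{A_i}(z)$, and let $W_i=\sum_ve_vh_vt^0_v$, the sum being over piece $i$.

\smallskip\noindent\emph{Step 1.} We claim that
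\begin{equation}\label{W}
\E[W_i]^2\le1.12\,b^2\quad\text{for large }b.
\end{equation}
Let $\lambda\le\frac{11}{12}$ be the fraction of neighbors of $z$ that lie outside $A_i$. The first two steps of the walk from $z$ show that $e_v\le\frac{11}{12}\lambda\le(\frac{11}{12})^2$ and $C^{A_i}_{zz}\ge\lambda/12\ge e_v/11$. Hence
\[
\sum_{w\ne z}C^{A_i}_{zw}=1-e_v-C^{A_i}_{zz}\le1-\tfrac{12}{11}e_v\le1-\rho\,e_v^2,\qquad \rho=(\tfrac{12}{11})^3 .
\]
By the symmetry of $C^{A_i}$ and $2h_vh_{v'}\le h_v^2+h_{v'}^2$, we obtain
\[
\sum_v\Sigma_v\le\sum_vh_v^2-\rho\sum_ve_v^2h_v^2 .
\]
As $b\to\infty$, $\E|A_i|/b$ tends to the escape probability $1/g(0,0)\le\frac{11}{12}$. So $\E\sum_vh_v^2=g(0,0)\E|A_i|+2b=(3+o(1))b$.

Next, $(1-e^{-2x})^2\le0.4+0.36x$ for all $x\ge0$. Indeed, the left member is at most $\frac14$ for $x\le\frac12\log2$, and it is concave beyond that point. Its tangent at $\frac12\log10$ is $0.36x+0.81-0.18\log10$, and $0.81-0.18\log 10<0.4$.

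Write $\E\sum_ve_v^2h_v^2=yb$. The Cauchy--Schwarz inequality now gives
\[
\frac{\E[W_i]^2}{b^2}\le y\big(0.4\cdot\tfrac{11}{12}+0.36(3-\rho y)\big)+o(1)\le\frac{(\frac{11}{30}+1.08)^2}{1.44\,\rho}+o(1).
\]
The last fraction equals $1.1194\ldots$, whence \eqref{W}.

\smallskip\noindent\emph{Step 2.} We replace $t_v$ by $t_v^0$. For $s\in Q_i$ let $v=(i,X_s)$ and $Y_s=t_v-t_v^0$, and let $n_s$ be the distance from $s$ to $Q_i^c$. Then
\[
0\le Y_s\le1\wedge2\sum_{r\notin Q_i}(h_vH_r+1)\,g(X_s,X_r).
\]
At least a quarter of the steps between $s$ and $r$ are free, and $\E[h_v^2\,|\,\cF_I]\le c$. Distinguishing whether $h_v>n_s^{1/3}$ or not, we find $\E[Y_s\,|\,\cF_I]\le cn_s^{-2/3}$. The same holds in piece $j$.

By \eqref{crude}, the replacement changes $\Gamma_{ij}$ by at most $2\sum_{s\in Q_i,t\in Q_j}g(X_s,X_t)H_sH_t(Y_s+Y_t)$. We apply H\"older's inequality with exponents $\frac54,10,10$, together with \eqref{free}. The conditional expectation of this error is at most $cb^{-1/15}(k+k')^{-2}$. We fix $b$ so that \eqref{W} holds and $cb^{-1/15}\le0.002$.

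\smallskip\noindent\emph{Step 3.} Let $x=X_{jb}-X_{ib}$. The walk on $Q_i$ and on $Q_j$ has finitely many possible shapes. Inverting $g|_{A_i\cup A_j}$ in \eqref{trace}, we see that $C^{A_i\cup A_j}_{zw}=g(0,x)(e_ve_{v'}+o(1))$ as $|x|\to\infty$. Moreover the restrictions of $\ph$ to $A_i$ and $A_j$ decorrelate, by \eqref{geb}. So for each $\ve>0$,
\[
\E\Big[\sum2J_{vv'}t^0_vt^0_{v'}\,\Big|\,X\Big]\le2g(0,x)\big(\E[W_i|X]\,\E[W_j|X]+\ve\big)+c(b,\ve)\,g(0,x)^2 .
\]
Here $\E[W_i|X]$ and $\E[W_j|X]$ depend only on the two shapes. The shapes are independent of each other and of $\cF_I$. Between them lie $n\ge(k+k'-2)b$ further free steps. By the local limit theorem,
\[
\sup_{x'}\E[g(x',X_n)]\le\sum_{l\ge n-1,\ l\text{ even}}\PP[X_l=X_0]\sim\frac{27}{2\pi^3n^2},\quad\text{as }n\to\infty.
\]
The term in $g^2$ is of lower order by \eqref{free}. Since $1.12\cdot27/\pi^3<0.976$, the bound \eqref{farbd} follows for large $K$.
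\end{proof}

From now on $b$ is fixed, and constants may depend on it. For an interval $I$ of $3K$ pieces, with thirds $I_1,I_2,I_3$, let $U(I)$ be the event that no open path within $I$ joins $I_1$ to $I_3$. The next lemma adapts the proof of Theorem 1 (ii) of \cite{DGT}.

\begin{lemma}\label{block}
There are integers $m\ge2$, $K_1\ge1$ and a constant $c_1>0$ such that $\PP[U(I)]\ge c_1$ whenever $|I|=3K_1m^n$, $n\ge0$.
\end{lemma}

\begin{proof}
Let $\Pi(I)$ be the set of pairs $i<j$ such that either $i<\min I$ and $j\ge\min I_2$, or $j>\max I$ and $i\le\max I_2$. Call such a pair \emph{near} if $i$ and $j$ are both within distance $K$ of $I$. Define
\[
\cR(I)=\E\Big[\sum_{(i,j)\text{ near}}\ \sum_{s\in Q_i,\,t\in Q_j}\big(g+\sqrt K\,g^2\big)(X_s,X_t)\,\Big|\,\cF_I\Big].
\]
Every near pair straddles $I_1$ or $I_3$. So by \eqref{free},
\begin{equation}\label{reg}
\E[\cR(I)\,|\,\cF_{I'}]\le c_2\quad\text{for every interval }I'\subseteq I_2 .
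\end{equation}
Let $U'(I)=U(I)\cap\{\cR(I)\le200c_2\}$ and $p(K)=\PP[U'(I)]$. For large $K$ we have $p(K)>0$. Indeed, $I_1$ and $I_3$ overlap with probability at most $c/K$, and given $X$ all edges in $I$ with finite coupling are closed with positive probability.

Let $m$ be a multiple of $12$, and $I^*$ an interval of $3mK$ pieces. In the middle third of $I_2^*$ we choose $m/12$ intervals of length $3K$, at mutual distance at least $K$. Let $I$ be one of them, and let $\Pi$ be the set of pairs of $\Pi(I)$ that lie in $I^*$. The constants below do not depend on $m$ or $K$.

An open edge between the pieces of a pair $(i,j)\in\Pi$ is a \emph{bridge} if one of $i,j$ is outside $I_2^*$, or if both its ends have another open edge within $I^*$. Let $B(I)$ be the event that there is no bridge. Then
\begin{equation}\label{incl}
U(I)\cap B(I)\subseteq U(I^*).
\end{equation}
To see this, consider the set made of the vertices to the left of $I$ and of the vertices connected to $I_1$ within $I$. On $U(I)$ this set contains $I_1$ and misses $I_3$. A self-avoiding open path from $I^*_1$ to $I_3^*$ must leave it, and it can only do so along a bridge.

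Let $\mathcal G$ be the event that $\cR(I^*)\le200c_2$ and that no pair of $\Pi$ overlaps. An edge with $i,j\in I_2^*$ is a bridge with conditional probability at most $(1-e^{-2J_{vv'}})t_vt_{v'}$. We use the FKG inequality, the bound $1-(1-e^{-x})t\ge e^{-xt}$ for $0\le t\le1$, and Jensen's inequality. They show that on $\mathcal G$
\[
\PP[U'(I)\cap B(I)\,|\,X]\ge\PP[U'(I)\,|\,X]\,e^{-\Gamma}.
\]
Here $\Gamma$ is the conditional expectation given $X$ of $\sum_{(i,j)\in\Pi}\Gamma_{ij}$, with the factors $t_vt_{v'}$ omitted when $i$ or $j$ is outside $I_2^*$.

We estimate $\E[\Gamma\,|\,\cF_I]$ on $\{\cR(I)\le200c_2\}$. The near pairs contribute at most $c$, by \eqref{crude}. For all other pairs, at least a quarter of the steps are free. By \eqref{free}, those with one end within distance $K$ of $I$, or with one end outside $I_2^*$, contribute at most $c$. Lemma \ref{far} applies to the remaining pairs. Hence
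\[
\E[\Gamma\,|\,\cF_I]\le c+0.98\sum_{K<k,k'\le mK}(k+k')^{-2}\le c'+0.98\log m .
\]
In the same way, a pair of $\Pi$ overlaps with conditional probability at most $cK^{-1/2}$. With \eqref{reg} applied to $I^*$, we get $\PP[\mathcal G\,|\,\cF_I]\ge0.99$ for large $K$. Since $\PP[U'(I)\,|\,X]$ is $\cF_I$-measurable, Jensen's inequality conditionally on $\cF_I$ and $\mathcal G$ yields
\begin{equation}\label{single}
\PP[U'(I)\cap B(I)\cap\mathcal G]\ge c\,m^{-0.99}p(K).
\end{equation}
By \eqref{incl}, this event is contained in $U'(I^*)$.

Let $I'$ be another of the chosen intervals. Put $p_I=\PP[U'(I)|X]$, and define $p_{I'}$ likewise. These two variables are independent. By \eqref{geb},
\[
\PP[U'(I)\cap U'(I')\,|\,X]\le p_Ip_{I'}+2\sqrt{p_Ip_{I'}}\,\Big(\sum g(X_s,X_t)^2\Big)^{1/2},
\]
where $s$ and $t$ run over the times of $I$ and of $I'$. We average first over the steps between the two intervals, using \eqref{free}. This bounds $\PP[U'(I)\cap U'(I')]$ by $p(K)^2+cK^{-1/2}p(K)$. The Bonferroni inequality then gives
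\[
p(mK)\ge p(K)\big(c_3m^{0.01}-m^2p(K)-c\,m^2K^{-1/2}\big).
\]
Choose $m$ with $c_3m^{0.01}\ge3$, and then $K_1$ large. For $K\ge K_1$ we obtain $p(mK)\ge p(K)$ if $p(K)\le m^{-2}$. Otherwise $p(mK)\ge cm^{-3}$ by \eqref{single}. So $p(K_1m^n)$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onearm}]
We may assume that $T$ is large. Let $R_0$ be the largest number $K_1m^n$ below $\sqrt T$, and $D$ the smallest power of $m$ above $(\log T)^3$. Put $R_n=R_0D^n$, $B_n=[-R_n,R_n]$, $\pi_n=\pi(R_n)$ and $\pi_{-1}=1$. We only consider $n\le\log T$. We use three kinds of events.
\begin{itemize}
\item $F_n$: piece $0$ is connected within $B_n$ to $B_n\setminus B_{n-1}$. We let $F_0$ be the sure event, so that $\PP[F_n]\le\pi_{n-1}$ for all $n\ge0$.
\item $\cE_{i,k}$, for $i<k$: some open edge joins $B_i$ to $B_k^c$.
\item $G_n$: no open path within $B_{n+3}\setminus B_n$ joins $B_{n+1}$ to $B_{n+2}^c$.
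\end{itemize}

Given $(X,\ph,\tau)$, the event $\cE_{i,k}$ is independent of $F_l$ for $l<k$. Its probability is at most $\sum(2H_sH_t+1)g(X_s,X_t)$, the sum being over the times $s$ of $B_i$ and $t$ of $B_k^c$. We truncate $H_sH_t$ at $(\log T)^2$ and apply \eqref{free} conditionally on $\cF_{B_l}$. With $\ve=c/\log T$, this gives
\begin{equation}\label{link}
\PP[F_l\cap\cE_{i,k}]\le\ve^{k-i}\,\PP[F_l]+T^{-1}\quad\text{for }i,l<k.
\end{equation}

Next let $K=R_{n+1}$, $I^+=(K,4K]$ and $I^-=[-4K,-K)$. The event $G_n$ occurs if $U(I^+)$ and $U(I^-)$ occur, and no edge within $B_{n+3}\setminus B_n$ of length more than $K$ with an end in $[-4K,4K]$ is open. Let $\Gamma$ be the conditional expectation, given $X$, of the sum of the finite $2J_{vv'}$ over these edges. By \eqref{crude} and \eqref{free}, $\E[\Gamma\,|\,\cF_{B_{n-1}}]\le c$. Also, one of these couplings is infinite with conditional probability at most $c/K$. When none is, the FKG inequality gives
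\[
\PP[G_n|X]\ge\PP[U(I^+)|X]\,\PP[U(I^-)|X]\,e^{-\Gamma}.
\]
The first two factors are independent of each other and of $\cF_{B_{n-1}}$. By Lemma \ref{block} and Markov's inequality, for $\lambda$ a large constant,
\[
\PP[G_n\,|\,\cF_{B_{n-1}}]\ge e^{-\lambda}(c_1^2-c/\lambda-c/K)\ge c_4>0 .
\]
Using \eqref{geb} and \eqref{free} once more, we obtain
\begin{equation}\label{shell}
\PP[F_{n-1}\cap G_n]\ge c_4\PP[F_{n-1}]-cR_0^{-1/2}.
\end{equation}

Suppose that an open path from piece $0$ leaves $B_{n+2}$, with $n\ge1$. Then one of $G_n^c$, $\cE_{n,n+1}$, $\cE_{n+2,n+3}$ occurs. Stopping the path when it first leaves $B_{n-1}$, we also see that either $F_{n-1}$ occurs, or $F_i\cap\cE_{i,n-1}$ occurs for some $i\le n-2$. So \eqref{link} and \eqref{shell} give
\[
\pi_{n+2}\le(1-c_4+2\ve)\pi_{n-2}+\sum_{i=0}^{n-2}\ve^{n-1-i}\pi_{i-1}+cT^{-1/4}.
\]
Since $\ve\to0$, induction yields $\pi_n\le(1-c_4/2)^{(n-2)/4}+c'T^{-1/4}$. We conclude by taking the largest $n$ with $R_n\le T$, which is at least $c\log T/\log\log T$.
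\end{proof}

\section{Hiding a path in the square of the free field}

We keep the assumption $d\ge6$. We first show that one added path barely changes the law of $\frac12\ph^2$, and then deduce the asymptotic independence announced in the Introduction. Detection of a path against an i.i.d.\ background was studied in \cite{BP}. Here the correlations of the background are essential. Our use of the Griffiths inequalities to separate paths is akin to that in \cite{BFS}.

In this section all fields are restricted to $\Lambda$, and $S^0=\frac12\ph^2$. For a measure $\alpha$ on $\Lambda$ with $g\alpha\le1$, we set
\[
\mathsf m=P_\alpha+N^{-2}\sum_{x,y\in\Lambda}\alpha(x)P_{x,y}.
\]

\begin{proposition}\label{hide}
For measurable complex functions $F$ and $\beta$ bounded by $1$,
\begin{equation}\label{hidebd}
\Big|\int\beta(\gamma)\,\E\big[F(S^0+\ell_\gamma)-F(S^0)\big]\,\mathsf m(d\gamma)\Big|\le c\,N^{\frac d2+1}\exp\{-(\log N)^{3/4}\}.
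\end{equation}
\end{proposition}

\begin{proof}
We may assume $0\le\beta\le1$. For $\ell\ge0$ let $\rho_\ell(s)=p_\Lambda(s-\ell)/p_\Lambda(s)$. This is the density of the law of $S^0+\ell$ with respect to that of $S^0$. The left member of \eqref{hidebd} is at most $\var(R)^{1/2}$, where $R=\int\beta(\gamma)\rho_{\ell_\gamma}(S^0)\,\mathsf m(d\gamma)$.

\smallskip\noindent\emph{Step 1: reduction to percolation.} Fix $\ell=\ell_\gamma$, with support $A\subseteq\Lambda$. By \eqref{mtp},
\begin{equation}\label{mono}
\rho_\ell(s)\text{ is non-increasing in }s_x\text{ for }x\notin A .
\end{equation}
Moreover $\E[\rho_\ell\,\rho_{\ell_{\gamma'}}]=\E[\rho_\ell(S^0+\ell_{\gamma'})]$. If $\gamma'$ avoids $A$, this is at most $1$ by \eqref{mono}. So such pairs of paths make a non-positive contribution to $\var(R)$.

Otherwise we cut $\gamma'$ at its first visit $z$ and its last visit $w$ to $A$. By \eqref{mono}, deleting the part before $z$ and the part after $w$ can only increase $\rho_\ell(S^0+\ell_{\gamma'})$. The initial parts have total weight at most $g\alpha(z)\le1$. The final parts have total weight at most $1+N^{-2}\sum_{y\in\Lambda}g(w,y)\le c$. Applying \eqref{dynkin} to the middle part, we obtain
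\[
\int1\{\gamma'\text{ visits }A\}\,\E[\rho_\ell\,\rho_{\ell_{\gamma'}}]\,\mathsf m(d\gamma')\le c\sum_{z,w\in A}\E\big[\kappa^\Lambda_{zw}(S^0)\rho_\ell(S^0)\big].
\]
Now condition on $S^0|_A$. In the remaining coordinates $\kappa^\Lambda_{zw}$ is non-decreasing and $\rho_\ell$ is non-increasing. The FKG inequality thus gives
\[
\E\big[\kappa^\Lambda_{zw}(S^0)\rho_\ell(S^0)\big]\le\E\big[\kappa^A_{zw}(S^0)\rho_\ell(S^0)\big]=\E\big[\kappa^A_{zw}(S^0+\ell)\big].
\]
With \eqref{fk} and $h=(\ph^2+2\ell_\gamma)^{1/2}$, we have shown that
\begin{equation}\label{var}
\var(R)\le c\int\E[Z(\gamma)]\,\mathsf m(d\gamma),\qquad Z(\gamma)=\sum_{z,w\in A}h_zh_w\,Q^A_h[z\leftrightarrow w].
\end{equation}

\smallskip\noindent\emph{Step 2: comparison with Section 3.} Let the walk $X$ of Section 3 satisfy $X_0=x\in\Lambda$, and let $\cT=\{t\ge0:X_t\in\Lambda\}$. For $n\le\infty$, let $Z_n$ be the value of $Z$ for the path $(X_t,\tau_t)_{0\le t\le n}$. Since $g\alpha(0)\le1$, we have $\alpha(\Lambda)\le cN^{d-2}$. So \eqref{var} becomes
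\begin{equation}\label{var2}
\var(R)\le cN^{d-2}\sup_{x\in\Lambda}\E\Big[Z_\infty+N^{-2}\sum_{n\in\cT}Z_n\Big].
\end{equation}

For a time $s$, let $\mathcal W_s$ be the set of times in the pieces within distance $N^{1/2}$ of the piece of $s$. Define $\mathcal W'_s$ likewise with $N^{1/4}$. Let $\zeta_s$ be the minimum of $1$ and of
\[
\PP\big[\text{the piece of $s$ is connected to a piece outside }\mathcal W_s'\,\big|\,X,\ph,\tau\big]+\sum_{r\in\mathcal W'_s,\ t\notin\mathcal W_s}(2H_rH_t+1)g(X_r,X_t).
\]
By Proposition \ref{onearm} and \eqref{free}, $\E[\zeta_s]\le c\exp\{-c'(\log N)^{4/5}\}$. We claim that, if $\mathcal W_s\subseteq\cT\cap[0,n]$,
\begin{equation}\label{dom}
Q^A_h[X_s\leftrightarrow X_t]\le\zeta_s\quad\text{for all }t\in(\cT\cap[0,n])\setminus\mathcal W_s .
\end{equation}
Indeed, by \eqref{trace} and the subadditivity of the square root, $C^A_{zw}h_zh_w$ is at most the sum of two kinds of terms. The first are the couplings $J_{(i,z)(j,w)}$, for pieces $i,j$ in $\mathcal W_s$. The second are the numbers $g(z,w)H_rH_t$, for times $r,t$ not both in $\mathcal W_s$ with $X_r=z$ and $X_t=w$. Hence $Q^A_h$ is dominated by the model of Section 3, projected on the sites, together with independent extra edges for the terms of the second kind.

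Outside an event of probability $\zeta_s$, three things hold. The cluster of the piece of $s$ stays in $\mathcal W'_s$. No site of $X(\mathcal W_s')$ is visited outside $\mathcal W_s$. No extra edge joins a time of $\mathcal W_s'$ to a time outside $\mathcal W_s$. The sites underlying that cluster are then visited only during $\mathcal W_s'$, and no open edge leaves them. This proves \eqref{dom}.

The inclusion $\mathcal W_s\subseteq\cT\cap[0,n]$ fails for $s\in\cT\cap[0,n]$ only if $s$ is within $c\sqrt N$ of $0$ or $n$, or if $X_s$ is within $c\sqrt N$ of $\Lambda^c$. So for all $n$,
\[
Z_n\le|\cT|\,\Xi\,\max_{t\in\cT}H_t^2,\qquad \Xi=c\sqrt N+\sum_{s\in\cT}\big(\zeta_s+1\{\operatorname{dist}(X_s,\Lambda^c)\le c\sqrt N\}\big).
\]
The walk spends an expected time at most $cN^{3/2}$ in this boundary layer. Moreover $\E[\zeta_s1\{s\in\cT\}]\le\min(\E[\zeta_s],c(N^2/s)^3)$. Hence
\[
\E[\Xi]\le cN^2\exp\{-c'(\log N)^{4/5}\}.
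\]
On the other hand $\Xi\le c(|\cT|+N^2)$. The variables $|\cT|/N^2$ and $\max_{t\in\cT}H_t^2/\log(2N)$ have bounded moments of every order. We write $\Xi=\sqrt\Xi\cdot\sqrt\Xi$ and apply the Cauchy--Schwarz inequality. The expectation in \eqref{var2} is then at most $cN^4\exp\{-2(\log N)^{3/4}\}$, and \eqref{hidebd} follows.
\end{proof}

\begin{theorem}\label{indep}
Assume \eqref{low}, and let $V$ be a test function. Let $(Y,S)$ be either $(\langle\hL,V\rangle,\frac12\ph^2+L)$, with $\ph$ and $L$ independent, or $(\langle\Phi^N,V\rangle,\frac12(\psi+a)^2)$, where $S$ is restricted to $\Lambda$. Then
\begin{equation}\label{indepbd}
\lim_N\,\E\Big[\big|\E[e^{iY}\,|\,S]-\E[e^{iY}]\big|\Big]=0 .
\end{equation}
\end{theorem}

\begin{proof}
It suffices to show that $\E[F(S)e^{iY}]-\E[F(S)]\E[e^{iY}]\to0$ for any sequence of functions $F=F_N$ bounded by $1$. Here constants may depend on $V$. Put $\ve_N=\exp\{-(\log N)^{3/4}\}$. By \eqref{low}, $aN^2(\log N)^2\ve_N\to0$.

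\smallskip\noindent\emph{The occupation times.} Let $\omega$ be the Poisson process with intensity $\nu=uP_{e_\Lambda}$ that generates $L$ on $\Lambda$. With $\delta(\gamma)=a^{-1}\sum_xf_V(x)\ell_\gamma(x)$, we have $Y=\int\delta\,d(\omega-\nu)$. Put $k(t)=\E[F(S)e^{itY}]$ and $\chi(t)=\E[e^{itY}]$. Mecke's formula gives
\[
k'(t)=\frac{\chi'(t)}{\chi(t)}\,k(t)+i\int\delta(\gamma)e^{it\delta(\gamma)}\,\E\big[(F(S+\ell_\gamma)-F(S))e^{itY}\big]\,\nu(d\gamma).
\]
The paths spending a time more than $N^2(\log N)^2$ in $\Lambda$ contribute $o(1)$ to the integral. For the other paths, $u|\delta|\le caN^{1-d/2}(\log N)^2$. We condition on $\omega$ and apply Proposition \ref{hide} to $F(\cdot+L)$, with $\alpha=e_\Lambda$. Their contribution is at most $caN^2(\log N)^2\ve_N$.

Also $|\chi(t)|\ge\exp\{-t^2\var(Y)/2\}\ge c$ for $0\le t\le1$. So $(k/\chi)'\to0$ uniformly on $[0,1]$, which is the claim.

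\smallskip\noindent\emph{The free field.} Assume first that $V\ge0$, and write $f=f_V$. By the Cameron--Martin formula,
\[
\E[F(S)e^Y]/\E[e^Y]=\E\big[F(\tfrac12(\psi+a+gf)^2)\big].
\]
We use a known variant of the isomorphism theorem, cf.~\cite{ALS}. The field $\frac12(\psi+a+gf)^2$ has the law of $S^0+L+L'$, where the three terms are independent and $L'$ is the occupation field of a Poisson process with intensity
\[
\mu=a\sum_xf(x)P_x+\frac12\sum_{x,y}f(x)f(y)P_{x,y}.
\]
To check this, let $W\ge0$ be supported in $\Lambda$, and write $(\cdot,\cdot)$ for the scalar product on $\Z^d$. Shifting $\psi$ by a function $v$ multiplies $\E[e^{-(W,\psi^2)/2}]$ by $\exp\{-\frac12(v,W(I+gW)^{-1}v)\}$. For $v=a+gf$, the term in $a^2$ gives the Laplace transform of $L$. By the Feynman--Kac formula, the other two terms add up to $-\int(1-e^{-(W,\ell_\gamma)})\,d\mu$.

Let $L'_t$ correspond to the intensity $t\mu$. Then
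\[
\frac d{dt}\E[F(S^0+L+L'_t)]=\int\E\big[F(S^0+L+L_t'+\ell_\gamma)-F(S^0+L+L_t')\big]\,\mu(d\gamma).
\]
With $\alpha=c'N^{-2}1_\Lambda$, we have $\mu\le c(aN^{1-d/2}+N^{2-d})\,\mathsf m$. By Proposition \ref{hide}, applied conditionally on $L$ and $L_t'$, the derivative is at most $c(aN^2+N^{3-d/2})\ve_N$ in absolute value. Therefore $\cov(F(S),e^Y)\to0$.

For general $V$, consider
\[
(z_1,z_2)\mapsto\cov\big(F(S),\exp\{z_1\langle\Phi^N,V_+\rangle+z_2\langle\Phi^N,V_-\rangle\}\big),
\]
with the covariance taken bilinear. These functions are entire and locally bounded uniformly in $N$, and they tend to $0$ on $[0,\infty)^2$. By Vitali's theorem they tend to $0$ at $(i,-i)$.
\end{proof}

\section{The coupling}

We now put the two mechanisms together.

\begin{theorem}\label{main}
Let $d\ge3$ and $M\ge1$, and assume that $u_NN^{d-2}\to\infty$. For each $N$ there is a coupling of $\ph$, $\psi$ and $L$ satisfying \eqref{iso}, such that \eqref{goal} holds. Equivalently, for every test function $V$,
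\[
\frac1{\sqrt{u_N}\,N^{\frac d2+1}}\sum_{x\in\Z^d}V\Big(\frac xN\Big)(\ph_x^2-\psi_x^2)\longrightarrow0\quad\text{in }L^2 .
\]
\end{theorem}

\begin{proof}
The two statements are equivalent by \eqref{cancel}. When \eqref{low} fails, we use the cable coupling and Corollary \ref{cablecor}. We may thus restrict to the integers $N$ for which \eqref{low} holds.

Let $V_1,V_2,\dots$ be dense among the test functions for the supremum norm. Fix $k\ge1$ and $\ve>0$, and consider the vectors
\[
\mathbf Y=(\langle\hL,V_j\rangle)_{j\le k},\qquad \mathbf Y'=(\langle\Phi^N,V_j\rangle)_{j\le k}.
\]
By the results of \cite{S13} recalled at \eqref{high}, both converge in law to the same Gaussian measure $\mu$ on $\R^k$. We apply Theorem \ref{indep} to the linear combinations of $V_1,\dots,V_k$. It shows that the conditional law of $\mathbf Y$ given $(\frac12\ph^2+L)|_\Lambda$ converges weakly to $\mu$, in probability. The same holds for $\mathbf Y'$ given $\frac12(\psi+a)^2|_\Lambda$. The two conditioning fields have the same law, by \cite{S12}.

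Partition $\R^k$ into finitely many cells with $\mu$-negligible boundaries. We require that one cell has $\mu$-measure at most $\ve$, and that the others have diameter at most $\ve$. The coupling is built in three steps.
\begin{enumerate}
\item Sample the common value $S$ of the two conditioning fields.
\item Sample the cells of $\mathbf Y$ and $\mathbf Y'$ from the maximal coupling of their conditional laws given $S$.
\item Sample $(\ph,L)$ from its conditional law given $S$ and the first cell, and $\psi$ from its conditional law given $S$ and the second cell.
\end{enumerate}
This coupling satisfies \eqref{iso}. The two cells agree with probability tending to one, so $\limsup_N\PP[|\mathbf Y-\mathbf Y'|>\ve]\le\ve$.

Letting $k\to\infty$ and $\ve\to0$ slowly enough with $N$, we obtain couplings under which $\langle\hL-\Phi^N,V_j\rangle\to0$ in probability for every $j$. The bound $c\|V\|_\infty^2$ on the variances extends this to all test functions. Finally, the two variables in \eqref{def} converge in law, and their common variance converges to that of the limit. Their squares are therefore uniformly integrable, and the convergence holds in $L^2$.
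\end{proof}

\begin{remark}
1) Theorem \ref{indep} requires no lower bound on $u_N$. For $d\ge6$ it covers the constant intensity regime $u_N=d\alpha N^{2-d}$. In that regime the rescaled occupation times converge to the occupation measure $\mathcal L_\alpha$ of Brownian interlacements, by Theorem 3.2 of \cite{S13}. Take $(\ph,L)$ and $\psi$ conditionally independent given $S$. Then \eqref{iso} holds, and yet $\mathcal L_\alpha$ and the limit of $\Phi^N$ are independent. So in these dimensions \eqref{iso} does not force any dependence between the two continuum fields.

2) In the range \eqref{low} we obtain the identity in \eqref{iso} on $\Lambda$, as asked in \cite{S13}, and we give no rate in \eqref{goal}. We do not know whether the identity can be imposed on all of $\Z^d$ in that range.

3) The bound \eqref{W} uses the nearest neighbor structure of $\Z^6$. No numerical estimate is involved in the other dimensions. \hfill$\square$
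\end{remark}

\end{document}
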